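\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[letterpaper, left=3cm, right=3cm, top=2.5cm, bottom=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remk}[equation]{Remark}
\newtheorem{exm}[equation]{Example}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Tot}{{\rm Tot}}
\newcommand{\sk}{{\rm sk}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\ov}{\overline}
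\newcommand{\wt}{\widetilde}

\begin{document}
\title[An integral Eilenberg--Moore spectral sequence]
{An integral Eilenberg--Moore spectral sequence for higher Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krishna's spectral sequence computes the higher Chow groups of a smooth scheme from its equivariant higher Chow groups, provided the group is split reductive and its torsion index is inverted. We remove each of these two hypotheses. For every split reductive group, we construct an integral spectral sequence from the higher Chow groups of the simplicial Borel construction. For every reductive group, split or not, we construct a spectral sequence from the Edidin--Graham groups in which only the torsion index is inverted, and we show that it degenerates for smooth projective schemes. We also prove that with the Edidin--Graham groups, every prime dividing the torsion index has to be inverted.
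\end{abstract}
\setcounter{tocdepth}{1}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:Intro}
When a connected Lie group acts on a space, the Eilenberg--Moore spectral sequence recovers the ordinary cohomology of the space from its equivariant cohomology. Krishna \cite{Kr} found an analogue for the equivariant higher Chow groups $\CH^*_G(X,q)$ of Edidin and Graham \cite{EG}. Let $G$ be a split reductive group with torsion index $t_G$, and let $S(G)$ be the Chow ring of its classifying space. For a smooth quasi-projective $G$-scheme $X$, his spectral sequence is
\begin{equation}\label{eqn:Kr}
E^2_{p,q} = \Tor^{S(G)}_p(\Z, \CH^*_G(X,q))[t_G^{-1}] \Rightarrow \CH^*(X,p+q)[t_G^{-1}].
\end{equation}
He also showed that it degenerates if $X$ is projective. Totaro \cite[Chap.~16]{To2} independently deduced the reductive case from Krishna's result for tori, and Primozic \cite{Pr} applied it to Frobenius kernels.

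These constructions pass through a split maximal torus. They therefore say nothing at the torsion primes, and they do not apply to non-split groups. For the latter, Yaylali \cite{Ya} has compared $G$ with a maximal torus, with rational coefficients. There are integral motivic spectral sequences of Rothenberg--Steenrod and Serre type, due to Williams \cite{Wi} and Tanania \cite{Ta}, but they take the cohomology of the fiber as their input. In this paper, we give a construction which does not pass through a maximal torus.

\subsection{The main results}
Let $k$ be an arbitrary field and let $G$ be a reductive group over $k$, acting on a smooth quasi-projective scheme $X$. Let $X_{hG}$ be the simplicial Borel construction $[m] \mapsto G^m \times X$. We denote its motivic cohomology by
\[
\bH^j_G(X,q) = H^{2j-q}(X_{hG}, \Z(j)), \qquad q \in \Z,
\]
and we let $\bS(G)$ be the bigraded ring $\bH^*_G(\Spec(k),\bullet)$. This is the motivic cohomology of the Nisnevich classifying space of $G$, studied for instance in \cite{SV} and \cite{Ta}.

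\begin{thm}\label{thm:Int}
Let $G$ be a split reductive group acting on a smooth quasi-projective scheme $X$ over $k$. Then there is a convergent spectral sequence with integral coefficients
\begin{equation}\label{eqn:Int}
E^2_{p,q} = \Tor^{\bS(G)}_{p,q}\left(\CH^*(k,\bullet), \bH^*_G(X,\bullet)\right) \Rightarrow \CH^*(X,p+q)
\end{equation}
whose edge map is induced by the forgetful map. The same holds with coefficients in any subring of $\Q$. With coefficients in $\Z[t_G^{-1}]$, the $E^2$-term is that of \eqref{eqn:Kr}.
\end{thm}

We now allow $G$ to be non-split. The \emph{index} of a $G$-torsor over a field is the g.c.d.\ of the degrees of the finite separable extensions which trivialize it. The \emph{torsion index} $t_G$ is the l.c.m.\ of the indices of all $G$-torsors over all extensions of $k$. For split groups, this is Grothendieck's torsion index (see \cite[Th\'eor\`eme~2]{Gr}, \cite[Theorem~1.1]{To1}). It is always finite, since it divides $[L:k]\,t_{G_L}$ if $L/k$ is a finite separable extension splitting $G$.

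For non-split groups, \eqref{eqn:Kr} can fail even rationally (Example~\ref{exm:NS}), and the Tor groups have to be replaced. Let $G^{p+1} = \{(g_0, \ldots, g_p)\}$ act on $X$ through $g_0$. Define $\delta_0, \ldots, \delta_p : G^p \to G^{p+1}$ by
\begin{equation}\label{eqn:coface}
\delta_i(g_0, \ldots, g_{p-1}) =
\begin{cases}
(g_0, \ldots, g_i, g_i, \ldots, g_{p-1}) & \text{if } i < p,\\
(g_0, \ldots, g_{p-1}, 1) & \text{if } i = p.
\end{cases}
\end{equation}
The maps $\sum_i (-1)^i\delta_i^*$ define a chain complex $\CH^*_{G^{\bullet+1}}(X,q)$. We write $M_\Lambda = M \otimes_\Z \Lambda$.

\begin{thm}\label{thm:Red}
Let $G$ be any reductive group over $k$ and let $\Lambda \subseteq \Q$ be a subring. The following are equivalent.
\begin{enumerate}
\item $t_G$ is invertible in $\Lambda$.
\item For every smooth quasi-projective $G$-scheme $X$ and every $j \ge 0$, there is a convergent spectral sequence
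\begin{equation}\label{eqn:Red}
E^2_{p,q} = H_p\big(\CH^j_{G^{\bullet+1}}(X,q)\big)_\Lambda \Rightarrow \CH^j(X,p+q)_\Lambda
\end{equation}
whose edge map is induced by the forgetful map.
\item The forgetful map $\CH^*_G(X)_\Lambda \to \CH^*(X)_\Lambda$ is surjective for every smooth projective $G$-scheme $X$.
\end{enumerate}
When these conditions hold, $E^2_{p,q} = 0$ for $p > j$. If moreover $G$ is split, the $E^2$-term is the degree $j$ part of $\Tor^{S(G)}_p(\Z, \CH^*_G(X,q))_\Lambda$.
\end{thm}

The implication $(3) \Rightarrow (1)$ explains the change of equivariant theory in Theorem~\ref{thm:Int}. At a prime dividing $t_G$, no first quadrant spectral sequence can converge to $\CH^*(X,\bullet)$ for all $X$ with edge map induced by the forgetful map from $\CH^*_G(X,\bullet)$. The sequence \eqref{eqn:Int} avoids this obstruction because it has terms with $q < 0$ (Example~\ref{exm:PGL}).

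Our next result extends the degeneration theorem of \cite{Kr} to all reductive groups. Its last assertion was proven there for split tori.

\begin{thm}\label{thm:Degn}
Let $G$ be any reductive group acting on a smooth projective scheme $X$ over $k$ and let $\Lambda = \Z[t_G^{-1}]$. Then $E^2_{p,q} = 0$ for $p > 0$ in \eqref{eqn:Red}. In particular, the sequence
\begin{equation}\label{eqn:Pres}
\CH^*_{G \times G}(X,q)_\Lambda \xrightarrow{\delta_0^* - \delta_1^*} \CH^*_G(X,q)_\Lambda \to \CH^*(X,q)_\Lambda \to 0
\end{equation}
is exact for all $q$. If $G$ is split, the $S(G)$-modules $\CH^*_G(X,q)_\Lambda$ and $\CH^*(X,q) \otimes_\Z S(G)_\Lambda$ are isomorphic.
\end{thm}

\subsection{Applications}
We obtain the following consequences for principal bundles and their associated fiber bundles.

\begin{cor}\label{cor:Torsor}
Let $E \to Y$ be a torsor under a reductive group $G$, where $Y$ is smooth and quasi-projective over $k$.
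\begin{enumerate}
\item If $G$ is split and the torsor is Zariski locally trivial, there is a convergent spectral sequence with integral coefficients
\[
E^2_{p,q} = \Tor^{\bS(G)}_{p,q}\left(\CH^*(k,\bullet), \CH^*(Y,\bullet)\right) \Rightarrow \CH^*(E,p+q).
\]
\item For every smooth projective $G$-scheme $X$, there is an isomorphism
\[
\CH^*(E \stackrel{G}{\times} X, q)[t_G^{-1}] \simeq \CH^*(Y \times X, q)[t_G^{-1}].
\]
\end{enumerate}
\end{cor}

\begin{remk}\label{remk:Open}
Both spectral sequences come from Theorem~\ref{thm:General}, which applies to the groups $\bH^*_G$ for every reductive group once a divisor $e_G$ of $t_G$ is inverted. One has $e_G = 1$ whenever $G$ is a rational variety. That theorem is thus integral for many non-split groups too, such as $PGL_1(A)$ and the unitary and symplectic groups of algebras with involution. We do not know whether it holds at the primes dividing $e_G$.
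\end{remk}

\subsection{Brief outline of this paper}
We use Rector's cosimplicial description \cite{Re} of the Eilenberg--Moore spectral sequence. The issue is its convergence. In topology, this follows from connectivity or nilpotence (see \cite{An}, \cite{Dw}). Here it follows from a vanishing theorem in the spirit of the theorem of the cube: a class of codimension $j$ on $G^n \times Y$ is a sum of classes which each involve at most $j$ of the factors $G$.

In \S~\ref{sec:Borel}, we compare the two equivariant theories. The vanishing theorem is proven in \S~\ref{sec:Van}. It is short for split groups, while for non-split groups it requires a study of $R$-equivalence. We construct the spectral sequence and prove Theorem~\ref{thm:Int} in \S~\ref{sec:Int}. Theorem~\ref{thm:Red} is proven in \S~\ref{sec:Red}, and the last section treats projective schemes.

\section{Equivariant Chow groups and the simplicial Borel construction}\label{sec:Borel}

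\subsection{Basic notations}
Reductive groups are smooth and connected. We let $\Sm_k$ denote the category of smooth quasi-projective $k$-schemes, and $\Sm^G_k$ that of such schemes with $G$-action. A separable closure of a field $K$ is denoted by $K_s$. The letter $\Lambda$ always denotes a subring of $\Q$.

We write $z^j(Y,\bullet)$ for Bloch's cycle complex. We use its flat pull-back, proper push-forward, homotopy invariance and localization sequence \cite{Bl1}, \cite{Bl2}. For smooth schemes, its homology is motivic cohomology \cite{Vo}. It is then contravariant for all morphisms, compatibly with extensions of the base field, passage to generic points and finite \'etale push-forward.

Let $D(\Lambda)$ be the derived $\infty$-category of $\Lambda$. For $Y \in \Sm_k$, we set
\[
\sZ^j(Y) = R\Gamma_{\rm Nis}(Y, \Lambda(j))[2j] \in D(\Lambda),
\]
so that $\pi_q\sZ^j(Y) = \CH^j(Y,q)_\Lambda$. We need the following standard facts.
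\begin{enumerate}
\item[(Z1)] $\sZ^j$ satisfies Nisnevich descent, and it is zero for $j < 0$.
\item[(Z2)] If $Y' \to Y$ is finite \'etale of degree $d$, there is a trace $\sZ^j(W \times_Y Y') \to \sZ^j(W)$, natural in the smooth $Y$-scheme $W$, whose composite with the pull-back is multiplication by $d$. Indeed, $\Lambda(j)$ is a complex of sheaves with transfers \cite{MVW}.
\item[(Z3)] The collection $(\sZ^j)_{j \in \Z}$ is represented by a graded $E_\infty$-algebra in the stable motivic homotopy category \cite{Sp}.
\end{enumerate}

For a simplicial object $Y_\bullet$ of $\Sm_k$, we set $\sZ^j(Y_\bullet) = \lim_{[m] \in \Delta}\sZ^j(Y_m)$. For $X \in \Sm^G_k$, the simplicial scheme $X_{hG}$ is the nerve of the action groupoid, and we put
\[
\bH^j_G(X,q;\Lambda) = \pi_q\sZ^j(X_{hG}).
\]
These groups are contravariant in the pair $(G,X)$. The forgetful map is the restriction to the trivial subgroup. We write $B_\bullet G$ for $\Spec(k)_{hG}$.

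\subsection{Comparison with the Edidin--Graham groups}

\begin{lem}\label{lem:Cech}
Let $E \to Y$ be a $G$-torsor in $\Sm_k$. Assume that it is Zariski locally trivial, or that $t_G \in \Lambda^\times$. Then $\sZ^j(Y) \to \sZ^j(E_{hG})$ is an equivalence.
\end{lem}
\begin{proof}
For a smooth $Y$-scheme $Y'$, let $D(Y')$ be the cone of $\sZ^j(Y') \to \sZ^j((E_{Y'})_{hG})$. By (Z1), $D$ satisfies Nisnevich descent. Since $(E_{Y'})_{hG}$ is the \v{C}ech nerve of $E_{Y'} \to Y'$, we have $D(Y') = 0$ if this map has a section. This proves the first case. Together with (Z2), it also shows that $d$ kills $\pi_*D(Y')$ if $E$ is trivial on a finite \'etale cover of $Y'$ of degree $d$.

Suppose that $t_G \in \Lambda^\times$ and let $y \in Y$. There are finitely many finite separable extensions of $k(y)$ which trivialize $E_y$ and whose degrees generate the unit ideal of $\Lambda$. They lift to finite \'etale covers of the henselization of $Y$ at $y$, and these trivialize $E$ because $E \to Y$ is smooth. The covers and the trivializations spread out to a Nisnevich neighborhood of $y$. Hence $D$ vanishes on all smooth schemes over this neighborhood. We get $D(Y) = 0$ by descent.
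\end{proof}

Recall that $\CH^j_G(X,q) = \CH^j((X \times U)/G,q)$. Here $U$ is an invariant open subset of a representation of $G$, with complement of codimension greater than $j$, such that $U \to U/G$ is a torsor over a quasi-projective scheme. These groups vanish for $q < 0$.

\begin{prop}\label{prop:Compare}
For $X \in \Sm^G_k$, there is a map $\CH^j_G(X,q)_\Lambda \to \bH^j_G(X,q;\Lambda)$, compatible with products and natural in the pair $(G,X)$. It is an isomorphism for all $q \in \Z$ if $t_G \in \Lambda^\times$.
\end{prop}
\begin{proof}
Consider the pull-back maps
\[
\sZ^j((X \times U)/G) \to \sZ^j((X \times U)_{hG}) \leftarrow \sZ^j(X_{hG}).
\]
The second map is an equivalence in each simplicial degree, by homotopy invariance and localization. The first is an equivalence if $t_G \in \Lambda^\times$, by Lemma~\ref{lem:Cech}. Given a homomorphism $G' \to G$ and a choice $U'$ for $G'$, we can use $U \times U'$ for $G'$ and project to $U$. This gives the naturality and the independence of $U$.
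\end{proof}

\subsection{The spectral sequence of a simplicial object}\label{sect:Skel}
Let $A_\bullet$ be a simplicial object of $D(\Lambda)$. Its colimit $|A_\bullet|$ is filtered by the colimits $\sk_sA_\bullet$ over $\Delta^{\rm op}_{\le s}$. We recall two facts from \cite[\S~1.2.4]{Lu}. First, $\sk_s$ can be computed as a finite colimit, so it commutes with all limits in $D(\Lambda)$. Second, the group
\[
E^1_{p,q} = \pi_{p+q}(\sk_pA_\bullet/\sk_{p-1}A_\bullet)
\]
is the quotient of $\pi_qA_p$ by the images of the degeneracies, and $d^1$ is the alternating sum of the face maps. Hence $E^2_{p,q} = H_p(\pi_qA_\bullet)$.

\section{A vanishing theorem for powers of a reductive group}\label{sec:Van}
Let $K/k$ be a field extension. Recall that \emph{$R$-equivalence} on $G(K)$ is generated by the relations $\phi(0) \sim \phi(1)$, where $\phi : \A^1_K \dashrightarrow G_K$ is a rational map defined at $0$ and $1$ (see \cite{CS}). The quotient $G(K)/R$ is a group. We say that $G$ is \emph{$R$-trivial} if $G(K)/R = 1$ for all infinite fields $K \supseteq k$.

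A group which is a rational variety is $R$-trivial. Indeed, if a dense open subset $U \subseteq G$ is isomorphic to an open subset of an affine space, then $U(K)$ lies in one class and $G(K) = U(K)U(K)^{-1}$. In particular, split reductive groups are $R$-trivial.

Let $r_G$ be the g.c.d.\ of the degrees of the finite separable extensions of $k$ over which $G$ is $R$-trivial, and set
\[
e_G = \gcd(t_G, r_G).
\]

Let $\epsilon_i : G^n \to G^n$ replace the $i$-th coordinate by $1$. For smooth $Y$, the maps $\epsilon_i^*$ are commuting idempotents on $\CH^j(G^n \times Y,q)$. We denote the image of $\prod_i(1 - \epsilon_i^*)$ by $\wt{\CH}{}^j(G^n \times Y,q)$. The goal of this section is the following result.

\begin{thm}\label{thm:Van}
Let $G$ be a reductive group, let $Y \in \Sm_k$ and assume that $e_G \in \Lambda^\times$. Then $\wt{\CH}{}^j(G^n \times Y,q)_\Lambda = 0$ for all $n > j$ and all $q$.

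Consequently, for any $n$, the group $\CH^j(G^n \times Y,q)_\Lambda$ is generated by pull-backs from the schemes $G^I \times Y$, where $I \subseteq \{1, \ldots, n\}$ has at most $j$ elements.
\end{thm}

\subsection{$R$-equivalence away from the torsion index}
Let $\ell$ be a prime, possibly equal to the characteristic. We call a field \emph{$\ell$-special} if its absolute Galois group is a pro-$\ell$ group. Such a field is infinite. In the next proof, the use of torsors under the simply connected cover follows Huruguen's study of special groups \cite{Hu}.

\begin{prop}\label{prop:Req}
Let $G$ be a reductive group over an $\ell$-special field $K$ such that $\ell \nmid t_G$. Then every finitely generated subgroup of $G(K)/R$ is a finite $\ell$-group.
\end{prop}
\begin{proof}
It suffices to show that every element of $G(K)/R$ has $\ell$-power order and that this group is nilpotent.

Since $G$ is unirational \cite[Theorem~18.2]{Bo} and $K$ is infinite, one $R$-equivalence class is Zariski dense. By translation, all of them are. Each class therefore contains a regular semisimple element $g$, which lies in a maximal $K$-torus $T$. Let $K'/K$ be a finite Galois extension splitting $T$. Its degree is a power $\ell^a$. Then $g^{\ell^a} = N_{K'/K}(g)$ is the image of a $K$-point of the rational group $R_{K'/K}(T_{K'})$. Hence $g^{\ell^a}$ is trivial in $G(K)/R$.

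The conjugation action of $G(K)/R$ on itself factors through $G^{\rm ad}(K)/R$. For the nilpotence, it is thus enough to show that the latter group is abelian. It is a product of groups $H(L)/R$, where $L/K$ is finite separable, $H$ is an absolutely simple adjoint $L$-group and $R_{L/K}(H)$ is a factor of $G^{\rm ad}$. Fix such a pair $(L,H)$. Let $\wt H$ be the simply connected cover of $H$ and let $Z$ be its center.

The group $H$ is a factor of $G^{\rm ad}_L$, and $\wt H \to H$ factors through $G_L$. If $F \supseteq L$ is $\ell$-special, then $H^1(F,G) = 1$, since every torsor is trivialized by a separable extension of degree prime to $\ell$. We conclude that
\begin{equation}\label{eqn:Inner}
H^1(F,\wt H) \to H^1(F,H) \ \text{ is trivial for every $\ell$-special field } F \supseteq L.
\end{equation}
We distinguish three cases, using flat cohomology for $Z$.

\emph{Case 1: $\ell$ does not divide the order of $Z$.} Let $T$ be a maximal torus of $\wt H$. In the exact sequence $H^1(L,T/Z) \to H^2(L,Z) \to H^2(L,T)$, the outer terms are $\ell$-primary torsion because $L$ is $\ell$-special. The middle term is killed by the order of $Z$, so it is zero. Hence $H^1(L,\wt H) \to H^1(L,H)$ is surjective, and \eqref{eqn:Inner} gives $H^1(L,H) = 1$. The adjoint group $H$ is therefore isomorphic to its quasi-split inner form. A maximal torus of a Borel subgroup of $H$ is then quasi-trivial, and the big cell shows that $H$ is rational. Thus $H(L)/R = 1$.

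\emph{Case 2: $\ell$ divides the order of $Z$, and $H$ is not of type $A$ or $C$.} Then either $\ell = 2$ and the type is $B_n$ $(n \ge 3)$, $D_n$ $(n \ge 4)$ or $E_7$, or $\ell = 3$ and the type is $E_6$. In each case, $\ell$ divides the torsion index of the split simply connected group $\wt H_{K_s}$ (see \cite{De}, \cite{To1}). So there is an $\wt H$-torsor over some field $F_0 \supseteq K_s$ whose index is divisible by $\ell$. It remains non-trivial over the fixed field $F$ of a Sylow pro-$\ell$ subgroup of the absolute Galois group of $F_0$. By \eqref{eqn:Inner}, its class comes from $H^1(F,Z)$. But $Z$ lies in a split torus of $\wt H_F$, so the map $H^1(F,Z) \to H^1(F,\wt H)$ is trivial. This case therefore does not occur.

\emph{Case 3: $H$ is of type $A$ or $C$.} By \cite[\S~26]{KMRT}, $H$ is the group of projective similitudes of a central simple algebra $A$ with a unitary or symplectic involution $\sigma$. (The center of $A$ is $L \times L$ for inner type $A$.) By Hilbert's Theorem~90, every element of $H(L)$ lifts to a similitude. The multiplier takes values in the abelian group $L^\times$, so every commutator in $H(L)$ lifts to an $L$-point of the connected group ${\rm Iso}(A,\sigma) = \{u \mid \sigma(u)u = 1\}$. This group is rational in every characteristic: the Cayley map $u \mapsto (1-u)^{-1}$ is birational onto the affine space $\{x \in A \mid x + \sigma(x) = 1\}$, with inverse $x \mapsto 1 - x^{-1}$. Hence $H(L)/R$ is abelian.
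\end{proof}

\subsection{Proof of Theorem~\ref{thm:Van}}
The second assertion follows from the first and the identity
\[
1 = \sum_I \ \prod_{i \in I}(1 - \epsilon_i^*)\prod_{i \notin I}\epsilon_i^*.
\]
To prove the first assertion, we fix a prime $\ell \nmid e_G$ and tensor all groups with $\Z_{(\ell)}$.

\smallskip
\emph{Step 1: reduction to fields.} Let $Y$ be an equi-dimensional quasi-projective scheme over a field $K \supseteq k$. Let $C^j_n(Y)$ be the total cone of the $n$-cube of complexes
\[
I \mapsto z^j(G^I \times_k Y,\bullet), \qquad I \subseteq \{1, \ldots, n\},
\]
whose maps are the flat pull-backs along the projections. If $Y$ is smooth over $K$, the unit sections split these maps compatibly on homology, so that $H_qC^j_n(Y) \simeq \wt{\CH}{}^j(G^n \times Y,q)$. For any $Y$, localization gives a coniveau spectral sequence with finitely many columns. It converges to $H_*C^j_n(Y)$, and its initial terms are
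\begin{equation}\label{eqn:Coniveau}
\bigoplus_{y \in Y^{(c)}} H_*C^{j-c}_n(K(y)), \qquad c \ge 0.
\end{equation}

We show by induction on $n$ that $C^j_n(Y)$ is acyclic for all $K$, all $Y$ and all $j < n$. This is clear for $n = 0$. By \eqref{eqn:Coniveau}, we only need to consider $Y = \Spec(K)$ in the induction step.

Fix $n \ge 1$, $j < n$ and $q$. For a smooth quasi-projective scheme $W$ over a field $K \supseteq k$, we set
\[
\Phi(W) = \wt{\CH}{}^j(G^{n-1} \times W,q) \quad\text{and}\quad V(K) = \Phi(G_K)/\Phi(K).
\]
Then $V(K) \simeq H_qC^j_n(K)$, and we must show that $V(K) = 0$. The functor $V$ commutes with filtered unions of fields. It has norm maps for finite separable extensions, with $N_{L/K}(f_L) = [L:K]f$.

\smallskip
\emph{Step 2: birational invariance.} The induction hypothesis shows that the terms \eqref{eqn:Coniveau} for $C^j_{n-1}(W)$ vanish when $c \ge 1$. Hence $\Phi(W) \simeq \Phi(K(W))$ for connected $W$. By homotopy invariance, we get
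\begin{equation}\label{eqn:Open}
\Phi(K) \xrightarrow{\simeq} \Phi(U) \ \text{ for every dense open subset } U \subseteq \A^N_K.
\end{equation}

Let $W$ be connected and let $a, b : W \to G_K$ be two morphisms which define $R$-equivalent points of $G(K(W))$. Then $a^* = b^*$ on $\Phi(G_K)$. Indeed, this can be checked in $\Phi(K(W))$, where it follows from \eqref{eqn:Open} applied to open subsets of $\A^1_{K(W)}$. Taking $W = G_K$, we obtain two consequences.
\begin{enumerate}
\item[(a)] If $G_K$ is $R$-trivial, then $V(K) = 0$. (Compare the identity with the constant map $1$.)
\item[(b)] The action of $G(K)$ on $V(K)$ by the right translations $\rho_g^*$ factors through $G(K)/R$.
\end{enumerate}
If $\ell \nmid r_G$, then $G$ is $R$-trivial over a separable extension of $K$ of degree prime to $\ell$. We conclude from (a) and the norm map that $V(K) = 0$. We can therefore assume from now on that $\ell \nmid t_G$.

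\smallskip
\emph{Step 3: a maximal field.} Suppose that $f \in V(K)$ is non-zero. By Zorn's lemma, there is a maximal subextension of $K_s/K$ over which $f$ is non-zero. We replace $K$ by this field. Then
\begin{equation}\label{eqn:Max}
f_L = 0 \ \text{ for every finite separable extension } L \ne K.
\end{equation}
Taking norms, we see that $[L:K]f = 0$ for all such $L$. All these degrees are thus divisible by $\ell$, and Sylow's theorem shows that $K$ is $\ell$-special. Since $G$ splits over $K_s$, we have $K \ne K_s$ by (a). So $K$ has a separable extension of degree $\ell$, and $\ell f = 0$.

\smallskip
\emph{Step 4: a relation among the translates of $f$.} We work over $K$ and choose an embedding $G \subseteq GL_N$. The generic fiber of $GL_N \to G\backslash GL_N$ is a $G$-torsor of index prime to $\ell$. Hence there is a dense open subset $Q \subseteq G\backslash GL_N$ and a finite \'etale cover $Q' \to Q$ of degree $d$ prime to $\ell$ which trivializes this torsor. Let $U \subseteq GL_N$ be the inverse image of $Q$ and let $U' = U \times_Q Q'$. We have $G$-equivariant maps
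\[
U \xleftarrow{\ \pi\ } U' \xrightarrow{\ \gamma\ } G,
\]
where $\pi$ is finite \'etale of degree $d$ and $\gamma$ is given by the trivialization.

Lift $f$ to $\wt f \in \Phi(G_K)$. By \eqref{eqn:Open}, the class $\pi_*\gamma^*(\wt f) \in \Phi(U)$ comes from $\Phi(K)$. Since $K$ is infinite, we can choose $u \in U(K)$. Write $\pi^{-1}(u) = \coprod_i\Spec(L_i)$, and let $g_i \in G(L_i)$ be the restriction of $\gamma$ to $\Spec(L_i)$. The base change of $\pi$ along the orbit map $G \to U$, $g \mapsto gu$, is $\coprod_i G_{L_i} \to G$. On $G_{L_i}$, the map $\gamma$ becomes $g \mapsto gg_i$. Pulling back $\pi_*\gamma^*(\wt f)$ along the orbit map, we thus get
\[
\sum_i N_{L_i/K}\left(\rho^*_{g_i}(f_{L_i})\right) = 0 \quad\text{in } V(K).
\]
The terms with $L_i \ne K$ vanish by \eqref{eqn:Max}, and their degrees are divisible by $\ell$. We are left with elements $g_1, \ldots, g_m \in G(K)$ such that
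\begin{equation}\label{eqn:Rel}
\sum_{i=1}^m \rho^*_{g_i}(f) = 0 \quad\text{and}\quad m \equiv d \not\equiv 0 \pmod \ell.
\end{equation}

The torsion index of $G_K$ divides $t_G$. By Proposition~\ref{prop:Req}, the $g_i$ generate a finite $\ell$-subgroup $P$ of $G(K)/R$. By (b), the $\ell$-torsion subgroup of $V(K)$ is a module over $\F_\ell[P]$, and it contains $f$. This ring is local and its maximal ideal is the augmentation ideal. Hence $\sum_i g_i$ is a unit, and \eqref{eqn:Rel} gives $f = 0$. This contradiction completes the proof. \qed

\section{Proof of Theorem~\ref{thm:Int}: the integral spectral sequence}\label{sec:Int}

\subsection{The cobar construction}
For a pointed scheme $(W,1)$, the formulas \eqref{eqn:coface} are the cofaces of a cosimplicial scheme $W^{\bullet+1}$. Its codegeneracies omit one of the coordinates $w_i$ with $i \ge 1$. It is coaugmented by the base point, and it is split by the extra codegeneracy which omits $w_0$.

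For $W = G$, the cofaces and codegeneracies are homomorphisms which preserve $g_0$. So for $X \in \Sm^G_k$, we get a coaugmented cosimplicial object $X \to X_{hG^{\bullet+1}}$ in simplicial schemes. Since
\[
X_{hG^{p+1}} = X_{hG} \times (B_\bullet G)^p,
\]
this is the cobar construction of the diagram $X_{hG} \to B_\bullet G \leftarrow \Spec(k)$. The extra codegeneracy does not preserve $g_0$, so it does not act on this object in general.

\begin{thm}\label{thm:General}
Let $G$ be a reductive group, let $X \in \Sm^G_k$ and assume that $e_G \in \Lambda^\times$. Then the augmentation $|\sZ^j(X_{hG^{\bullet+1}})| \to \sZ^j(X)$ is an equivalence. It yields a convergent spectral sequence
\[
E^2_{p,q} = H_p\big(\bH^j_{G^{\bullet+1}}(X,q;\Lambda)\big) \Rightarrow \CH^j(X,p+q)_\Lambda
\]
with $E^1_{p,q} = 0$ unless $0 \le p \le j$. Its edge map is induced by the forgetful map.
\end{thm}
\begin{proof}
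Set $A_p = \sZ^j(X_{hG^{p+1}})$. By definition, $A_\bullet = \lim_{[m] \in \Delta}A^m_\bullet$, where
\[
A^m_p = \sZ^j(W^{p+1} \times X) \quad\text{with}\quad W = G^m.
\]
For fixed $m$, the cosimplicial structure maps are the identity on the factor $X$. So the augmented simplicial object $A^m_\bullet \to \sZ^j(X)$ is split, and $|A^m_\bullet| \simeq \sZ^j(X)$.

Let $p > j$. We apply Theorem~\ref{thm:Van} with $Y = W \times X$ to the $mp$ factors $G$ which make up the coordinates $w_1, \ldots, w_p$. A set of at most $j$ of these factors misses one of the $w_i$ entirely. Hence $\pi_qA^m_p$ is generated by degenerate elements. It follows from \S~\ref{sect:Skel} that the augmentation
\[
\sk_sA^m_\bullet \to \sZ^j(X)
\]
is an equivalence for all $s \ge j$.

This bound does not depend on $m$. Since $\sk_s$ commutes with limits, we get
\[
\sk_sA_\bullet \simeq \lim_{[m] \in \Delta}\sk_sA^m_\bullet \simeq \lim_{[m] \in \Delta}\sZ^j(X) \simeq \sZ^j(X)
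\]
for all $s \ge j$. Thus $\sk_0A_\bullet \to \cdots \to \sk_jA_\bullet$ is a finite filtration of $\sZ^j(X)$, and all later steps of the skeletal filtration are equivalences. The map $\sk_0A_\bullet \to \sZ^j(X)$ is the forgetful map. The theorem follows.
\end{proof}

\subsection{K\"unneth formulas for split groups}
For the rest of this section, $G$ is split, so that $e_G = 1$. We fix a split maximal torus $T$ of rank $r$ and a Borel subgroup $B \supseteq T$. For a simplicial object $Y$ of $\Sm_k$, let $\sA(Y)$ be the graded $E_\infty$-algebra $(\sZ^j(Y))_j$. We call $j$ the weight and we write $\sA = \sA(\Spec(k))$.

\begin{lem}\label{lem:Kunneth}
For every simplicial object $Y$ of $\Sm_k$, the product map
\[
\sA(Y) \otimes_\sA \sA(B_\bullet G) \to \sA(Y \times B_\bullet G)
\]
is an equivalence.
\end{lem}
\begin{proof}
We first prove this with $G^m$ in place of $B_\bullet G$, as in \cite{DI}. By (Z3), the product map is defined with any motivic spectrum as the second factor. The spectra for which it is an equivalence form a thick subcategory containing the spheres $S^{a,b}$.

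Each Bruhat cell of $G$ is isomorphic to some $\A^a \times \G_m^r$. Its normal bundle is trivial, because a subgroup of $B \times B$ acts simply transitively on the cell. By homotopy purity \cite[\S~3, Theorem~2.23]{MV}, the suspension spectrum of $G_+$ is built from finitely many spheres. The same then holds for $G^m_+$, which proves our claim.

Now $\sA(Y \times B_\bullet G)$ is the totalization of $[m] \mapsto \sA(Y \times G^m)$. The fiber of $\Tot_m \to \Tot_{m-1}$ is a shift of the summand of $\sA(Y \times G^m)$ cut out by $\prod_i(1 - \epsilon_i^*)$. By Theorem~\ref{thm:Van}, applied to each term of $Y$, this summand is zero in weights less than $m$. So $\Tot \to \Tot_j$ is an equivalence in weights at most $j$. This applies in particular to $Y = \Spec(k)$.

Since $\sA$ and $\sA(Y)$ are zero in negative weights, the functor $\sA(Y) \otimes_\sA (-)$ preserves the maps which are equivalences in weights at most $j$. It also commutes with the finite limit $\Tot_j$. The lemma in weight $j$ thus follows from the case of $G^m$.
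\end{proof}

The analogue for the Edidin--Graham groups is a standard consequence of the splitting principle.

\begin{lem}\label{lem:Split}
Assume that $t_G \in \Lambda^\times$. Then $S(G)_\Lambda$ is a free $\Lambda$-module. If $G$ acts trivially on $Y \in \Sm_k$, the product map $\CH^*(Y,q) \otimes_\Z S(G)_\Lambda \to \CH^*_G(Y,q)_\Lambda$ is an isomorphism.
\end{lem}
\begin{proof}
Both statements hold for $B$, by homotopy invariance and the projective bundle formula. Let $\pi$ denote the flag bundles $Y \times U/B \to Y \times U/G$. By Grothendieck's definition of $t_G$, there is a homogeneous class $u \in S(B)$ with $\pi_*(u) = t_G$. The map $x \mapsto t_G^{-1}\pi_*(ux)$ is a retraction of $\pi^*$ and it commutes with products by classes on $Y$. So $S(G)_\Lambda$ is a summand of $S(B)_\Lambda$, and the product map for $G$ is a retract of that for $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Int}]
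By Lemma~\ref{lem:Kunneth}, the functor $\sA(-)$ takes the products $X_{hG} \times (B_\bullet G)^p$ to coproducts of graded $E_\infty$-algebras over $\sA$. It therefore takes the cobar construction to the two-sided bar construction. Theorem~\ref{thm:General} now gives an equivalence
\[
\sA \otimes_{\sA(B_\bullet G)} \sA(X_{hG}) \xrightarrow{\simeq} \sA(X)
\]
for every $\Lambda$, including $\Lambda = \Z$. The convergent Tor spectral sequence of this tensor product (see \cite[Proposition~7.2.1.19]{Lu}, with resolutions graded by weight) is \eqref{eqn:Int}. Its edge map is induced by $\sA(X_{hG}) \to \sA(X)$.

Suppose that $t_G \in \Lambda^\times$. By Proposition~\ref{prop:Compare} and Lemma~\ref{lem:Split}, we have
\[
\pi_*\sA(X_{hG}) = \CH^*_G(X,\bullet)_\Lambda \quad\text{and}\quad \pi_*\sA(B_\bullet G) = \pi_*\sA \otimes_\Lambda S(G)_\Lambda.
\]
A free resolution of $\Lambda$ over $S(G)_\Lambda$ is split exact over $\Lambda$. Its tensor product with $\pi_*\sA$ is thus a free resolution of $\pi_*\sA$ over $\pi_*\sA(B_\bullet G)$. This identifies the $E^2$-term with that of \eqref{eqn:Kr}.
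\end{proof}

\begin{exm}\label{exm:PGL}
Let $G = PGL_n$ act on $X = G$ by translation. Both equivariant theories of $X$ equal $\CH^*(k,\bullet)$. An integral form of \eqref{eqn:Kr} would give $\CH^1(G) = 0$, whereas $\CH^1(G) = \Z/n$.

We compute \eqref{eqn:Int} in weight one. By the proof of Lemma~\ref{lem:Kunneth}, the kernel $J$ of $\bS(G) \to \CH^*(k,\bullet)$ is zero in weight zero. In weight one and degree $q$, it is $\wt{\CH}{}^1(G,q+1)$. As $G$ has no non-constant units, this group is $\Z/n$ for $q = -1$ and is zero otherwise. Since $\Tor_1 = J/J^2$, the group $\CH^1(G)$ appears as $E^2_{1,-1} = \Z/n$.
\end{exm}

\section{Proof of Theorem~\ref{thm:Red}: arbitrary reductive groups}\label{sec:Red}

\subsection{Existence of the spectral sequence}
We prove $(1) \Rightarrow (2)$ and the last two assertions. Assume that $t_G \in \Lambda^\times$. Then $e_G \in \Lambda^\times$, so Theorem~\ref{thm:General} applies. A torsor under $G^{p+1}$ is a product of $G$-torsors, which can be trivialized one after the other. Hence the torsion index of $G^{p+1}$ is invertible in $\Lambda$ too. Proposition~\ref{prop:Compare} now gives an isomorphism of simplicial abelian groups
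\[
\CH^j_{G^{\bullet+1}}(X,q)_\Lambda \xrightarrow{\simeq} \bH^j_{G^{\bullet+1}}(X,q;\Lambda).
\]
We obtain \eqref{eqn:Red}, together with the vanishing for $p > j$.

Suppose that $G$ is split. Applying Lemma~\ref{lem:Split} to the mixed quotients, we get
\[
\CH^*_{G^{p+1}}(X,q)_\Lambda \simeq \CH^*_G(X,q)_\Lambda \otimes_\Lambda S(G)_\Lambda^{\otimes p}.
\]
Here $\delta_0^*$ is the module structure, $\delta_p^*$ is the augmentation on the last factor, and the other faces multiply adjacent factors. This is the bar complex. It computes $\Tor^{S(G)}_*(\Z,\CH^*_G(X,q))_\Lambda$ because $S(G)_\Lambda$ is free over $\Lambda$.

\subsection{Necessity of inverting the torsion index}
The implication $(2) \Rightarrow (3)$ holds because \eqref{eqn:Red} lies in the first quadrant, so that its edge map is an isomorphism in total degree zero.

For $(3) \Rightarrow (1)$, we use two known results. First, every reductive group $G$ over a field is a dense open subscheme of a smooth projective scheme $\ov G$ to which the translation action extends \cite[Theorem~1.2]{Na}. Second, the g.c.d.\ of the degrees of the closed points of a smooth variety does not change if one only counts the points of a dense open subset which have separable residue fields \cite[Proposition~6.8, Theorem~9.2]{GLL}.

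Let $d = \dim(G)$. By (3), the class of the point $1 \in \ov G$ lifts to a class $\alpha \in \CH^d_G(\ov G)_\Lambda$. The push-forward of $\alpha$ to $\CH^0_G(k)_\Lambda = \Lambda$ is $1$, since push-forward commutes with the forgetful map.

Let $E$ be a $G$-torsor over a field $K \supseteq k$. The twist $\ov E = (E \times \ov G)/G$ is smooth and projective over $K$, and it contains $E$ as a dense open subset. The pull-back of $\alpha$ to
\[
\CH^d_G(E \times \ov G)_\Lambda = \CH_0(\ov E)_\Lambda
\]
has degree $1$, by flat base change. So the degrees of the closed points of $\ov E$ generate the unit ideal of $\Lambda$. By the second result above, the index of $E$ is invertible in $\Lambda$. Since $E$ was arbitrary, we get $t_G \in \Lambda^\times$. This finishes the proof of Theorem~\ref{thm:Red}. \qed

\begin{exm}\label{exm:NS}
The $E^2$-term of \eqref{eqn:Red} is not a Tor group over $S(G)$ in general. Let $L/k$ be a separable quadratic extension and let its norm one torus $G$ act trivially on $X = \Spec(L)$. Since $G$ has no non-trivial character over $k$, the ring $S(G)$ is zero in degree one. On the other hand, $G_L \simeq \G_m$ gives $\CH^1_G(X) = \Z$, while $\CH^1(X) = 0$. Hence
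\[
\CH^*_G(X) \otimes_{S(G)} \Q \to \CH^*(X)_\Q
\]
is not injective. In particular, the rational isomorphism for non-split groups asserted at the end of \cite[\S~5]{Kr} does not hold in that generality. The exact sequence \eqref{eqn:Pres} takes its place.
\end{exm}

\section{Degeneration for projective schemes}\label{sec:Proj}
In this section, $G$ is any reductive group and $\Lambda = \Z[t_G^{-1}]$. The proof of degeneration in \cite{Kr} uses the Bia{\l}ynicki-Birula decomposition, which needs a split torus. We use equivariant correspondences instead. The method of lifting an isomorphism through a nil ideal is familiar from applications of Rost's nilpotence theorem.

Let $X$ and $X'$ be smooth projective $G$-schemes of pure dimension $d$. An \emph{equivariant correspondence} from $X$ to $X'$ is an element of $\CH^d_G(X \times X')_\Lambda$. These are composed by the usual formula, and composition commutes with pull-back along homomorphisms of groups.

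Taking total degree zero in \eqref{eqn:Red}, we see that \eqref{eqn:Pres} is exact for $q = 0$ and every $X \in \Sm^G_k$. We use this in the next two proofs.

\begin{lem}\label{lem:Nil}
Let $X$ be a smooth projective $G$-scheme of pure dimension $d$. If $\nu \in \CH^d_G(X \times X)_\Lambda$ is killed by the forgetful map, then $\nu^{\circ(d+1)} = 0$.
\end{lem}
\begin{proof}
We can write $\nu = \delta_0^*\beta - \delta_1^*\beta$ with $\beta \in \CH^d_{G \times G}(X \times X)_\Lambda$. After subtracting from $\beta$ the pull-back of $\delta_1^*\beta$ along $(g_0,g_1) \mapsto g_0$, we can assume that
\[
\delta_0^*\beta = \nu \quad\text{and}\quad \delta_1^*\beta = 0.
\]
Let $n = d+1$. For $1 \le i \le n$, let $\beta_i$ be the pull-back of $\beta$ along the projection $(g_0,g_i) : G^{n+1} \to G^2$. We set
\[
\theta = \beta_1 \circ \cdots \circ \beta_n \in \CH^d_{G^{n+1}}(X \times X)_\Lambda.
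\]
Let $\epsilon_i$ be the endomorphism of $G^{n+1}$ which replaces $g_i$ by $1$. As $\delta_1^*\beta = 0$, we have $\epsilon_i^*\beta_i = 0$, and hence $\epsilon_i^*\theta = 0$ for $1 \le i \le n$.

On the other hand, Theorem~\ref{thm:General} for $X \times X$ says that $E^1_{n,0} = 0$ in codimension $d$. So $\theta$ is a sum of degenerate classes, each of which is fixed by some $\epsilon_i^*$. We conclude that $\theta = \prod_i(1 - \epsilon_i^*)\theta = 0$. The restriction of $\theta$ to the diagonal $G \subseteq G^{n+1}$ is $\nu^{\circ n}$.
\end{proof}

\begin{prop}\label{prop:Const}
Let $X$ be a smooth projective $G$-scheme of pure dimension $d$, and let $X^0$ denote $X$ with the trivial action. Then there is an invertible equivariant correspondence from $X^0$ to $X$ which lifts the class of the diagonal.
\end{prop}
\begin{proof}
The class of the diagonal lifts to $a \in \CH^d_G(X^0 \times X)_\Lambda$ and to $b \in \CH^d_G(X \times X^0)_\Lambda$. By Lemma~\ref{lem:Nil}, both $1 - a \circ b$ and $1 - b \circ a$ are nilpotent. Hence $a \circ b$ and $b \circ a$ are invertible, and so is $a$.
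\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Degn}]
Since $G$ is connected, we can assume that $X$ is connected. Let $a$ be the correspondence of Proposition~\ref{prop:Const}. We pull it back along $g_0 : G^{p+1} \to G$ for every $p$. As the cofaces preserve $g_0$, this gives an isomorphism of complexes
\[
\CH^*_{G^{\bullet+1}}(X^0,q)_\Lambda \xrightarrow{\simeq} \CH^*_{G^{\bullet+1}}(X,q)_\Lambda,
\]
compatible with the augmentations to $\CH^*(X,q)_\Lambda$. The action on $X^0$ is trivial, so the extra codegeneracy of $G^{\bullet+1}$ acts on the left side and contracts the augmented complex. This proves the vanishing of $E^2_{p,q}$ for $p > 0$ and the exactness of \eqref{eqn:Pres}. In degree zero, the above isomorphism is $S(G)$-linear. The assertion for split $G$ therefore follows from Lemma~\ref{lem:Split}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Torsor}]
Part (1) follows from Theorem~\ref{thm:Int} for $X = E$ and Lemma~\ref{lem:Cech}. For (2), we can assume that $X$ is connected. The correspondence $a$ induces an isomorphism $\CH^*_G(E \times X^0,q)_\Lambda \simeq \CH^*_G(E \times X,q)_\Lambda$. The two actions are free, with quotients $Y \times X$ and $E \stackrel{G}{\times} X$.
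\end{proof}

\end{document}
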